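\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title{Minimizing clusters with prescribed volumes and a prescribed end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
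We construct locally minimizing $(N,2)$-clusters in $\R^{n+1}$ that are asymptotic to a given entire area-minimizing hypersurface $\Sigma$. The only assumption on $\Sigma$ is that its cone at infinity has an isolated singularity, which holds for every nonplanar $\Sigma$ in $\R^8$. The volumes of the $N$ bubbles are arbitrary when $N\le n+1$, and range over a nonempty open set for every larger $N$. If the cone is strictly stable, the cluster approaches $\Sigma$ at every rate below that of the fast positive Jacobi field.

Conversely, if the cone is also strictly minimizing, every locally minimizing cluster with that blow-down approaches some entire area-minimizing hypersurface at these rates. For such cones, clusters and hypersurfaces therefore have the same ends.

The construction requires no energy hypothesis. It rests on an identity showing that every standard cluster costs less area on a slightly curved minimal hypersurface than on a plane.
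\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
An $(N,2)$-cluster describes $N$ bubbles attached to an unbounded soap film. It is a partition
\[
\X=(\X(1),\dots,\X(N),\X(+),\X(-))
\]
of $\R^{n+1}$ into sets of locally finite perimeter, where the bubbles $\X(1),\dots,\X(N)$ have positive finite volume and $|\X(\pm)|=\infty$. We call $\partial\X(+)\cap\partial\X(-)$ the exterior interface and write
\[
V(\X)=(|\X(1)|,\dots,|\X(N)|),\qquad \Pc(\X;U)=\frac12\sum_h P(\X(h);U),
\]
where the sum runs over all $N+2$ chambers. The cluster is \emph{locally minimizing} if $\Pc(\X;B)\le\Pc(\X';B)$ whenever $B$ is a ball, $\X'$ agrees with $\X$ outside a compact subset of $B$, and $V(\X')=V(\X)$.

Such clusters were introduced by Alama, Bronsard \& Vriend \cite{ABV}. The basic examples are the \emph{standard} clusters, whose interfaces are spherical and whose exterior interface is flat; see Novaga, Paolini \& Tortorelli \cite{NPT1}. For $N=1$ the standard cluster is the lens, and Bronsard \& Novack \cite{BN} proved that it is the only local minimizer when $n+1\le7$. Other minimizers were found for $n+1=8$ in \cite{NPT2} and for $8\le n+1\le 2700$ in \cite{BNNS}. Neumayer, Novack \& Skorobogatova \cite{NNS} then posed the cone realization problem.

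\begin{question}\label{q:cone}
Which area-minimizing hypercones arise as blow-downs of locally minimizing clusters?
\end{question}

For one bubble, they showed that a cone $C$ which is cylindrical or has an isolated singularity is realized if it satisfies an energy inequality $\Lambda_C<\Lambda_{\rm plane}$. This inequality is verified in \cite{BNNS,NNS} for certain quadratic cones and for one cylinder. For these quadratic cones, \cite{NNS} also produces countably many clusters, distinguished by the leading coefficient of their decay. Thus the cone does not determine the behavior at infinity, and one is led to a finer question.

\begin{question}\label{q:end}
Which ends can the exterior interface of a locally minimizing $(N,2)$-cluster have? Can the end and the volumes be prescribed simultaneously?
\end{question}

The earlier constructions allow some volume to escape and restore the constraint by a dilation. This is not possible for Question~\ref{q:end}. A dilation cannot recover a lost bubble or correct a ratio of volumes, and it changes any end that is not conical. One has to prove that no volume escapes.

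\subsection{Main results}
We call an area-minimizing hypercone $C=\partial K$ \emph{regular} if $\operatorname{sing}C=\{0\}$. Its positive homogeneous Jacobi fields are the multiples of $r^{-\gamma^\pm}\phi_1$, where $\gamma^-\le\frac{n-2}2\le\gamma^+$. It is \emph{strictly stable} if $\gamma^-<\gamma^+$. Our first result shows that the end of any entire minimizer asymptotic to such a cone can be prescribed.

\begin{theorem}\label{t:exist}
Let $\Sigma=\partial F$ be an entire area-minimizing hypersurface in $\R^{n+1}$ that has a regular cone $C$ as a blow-down. Let $1\le N\le n+1$ and $v\in(0,\infty)^N$. Then there is a locally minimizing $(N,2)$-cluster $\X$ with $V(\X)=v$ whose exterior interface has $C$ as its unique blow-down. If $C$ is strictly stable, then $\X$ can be chosen so that, for every $\beta<\gamma^+$,
\begin{equation}\label{e:decay}
\dist(X,\Sigma)=O(|X|^{-\beta})\qquad\text{as $X\to\infty$ in $\partial\X(+)$.}
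\end{equation}
For each $N>n+1$, the same conclusions hold for all $v$ in a nonempty open subset of $(0,\infty)^N$, which depends on $\Sigma$.
\end{theorem}

\begin{remark}
In $\R^8$ every nonplanar area-minimizing hypercone is regular. There, Theorem~\ref{t:exist} applies to every nonplanar entire area-minimizing hypersurface, with up to eight bubbles of arbitrary volumes.
\end{remark}

The compactness behind Theorem~\ref{t:exist} comes from a strict inequality. To state it, we use the word \emph{partition} for an object like a cluster, except that bubbles may be empty and the chambers $\pm$ may have any volume. A set $G$ is identified with the partition $(\emptyset,\dots,\emptyset,G,G^c)$. A \emph{modification} of $\Y$ is a partition $\Z$ that agrees with $\Y$ outside a bounded set. Its cost is
\[
[\Z:\Y]=\Pc(\Z;B)-\Pc(\Y;B)
\]
for any large ball $B$. For a perimeter minimizer $F$ and $v\in[0,\infty)^N$, put
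\[
\mu_F(v)=\inf\big\{[\X:F]\ :\ \X\text{ is a modification of }F,\ V(\X)=v\big\}.
\]
We write $\mu_0(v)$ when $F$ is a half-space.

\begin{theorem}\label{t:strict}
Suppose that $G$ minimizes perimeter outside a ball and that some blow-down of $\partial G$ is a nonplanar area-minimizing cone. Let $w\in[0,\infty)^N\setminus\{0\}$ have at most $n+1$ nonzero entries. Then for every $R>0$ there is a modification $\Z$ of $G$, equal to $G$ in $B_R$, such that
\[
V(\Z)=w\qquad\text{and}\qquad[\Z:G]<\mu_0(w).
\]
\end{theorem}

Our last theorem says that, for strictly stable and strictly minimizing cones, Theorem~\ref{t:exist} accounts for all possible ends. These hypotheses hold for every area-minimizing quadratic cone \cite{HS,SS}.

\begin{theorem}\label{t:converse}
Let $N\ge1$, and let $\X$ be a locally minimizing $(N,2)$-cluster. Suppose that some blow-down of its exterior interface is regular, strictly stable and strictly minimizing. Then there is an entire area-minimizing hypersurface $\Sigma$ for which \eqref{e:decay} holds for every $\beta<\gamma^+$.
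\end{theorem}

In particular, the countable family of \cite{NNS} can be replaced by a continuum.

\begin{corollary}\label{c:continuum}
Let $C$ be regular, strictly stable and strictly minimizing, and let $N\le n+1$. For every $v\in(0,\infty)^N$ and every $a\in\R$ there is a locally minimizing $(N,2)$-cluster with volumes $v$ whose exterior interface is, outside a compact set, the normal graph over $C$ of
\[
a\,r^{-\gamma^-}\phi_1+o(r^{-\gamma^-}).
\]
Clusters with different values of $|a|$ are not congruent.
\end{corollary}

We do not settle Question~\ref{q:cone} for cones with non-isolated singularities, nor existence for all volumes when $N>n+1$. The bound $n+1$ enters through the spherical multi-bubble theorem, which identifies $\mu_0$. For $N\le3$ the case we need is due to Milman \& Neeman \cite{MN}. For the full range we use the recent preprint of Lu, Wang, Xia \& Zhang \cite{LWXZ}; see also \cite{Wa}.

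\subsection{Outline of proofs}
As in \cite{BNNS,NNS}, we split a minimizing sequence into concentrations and excise those that resemble a cluster on a plane. In \cite{NNS} the concentrations are controlled by trapping them between leaves of the Hardt--Simon foliation. A general $\Sigma$ does not come with a foliation, so we argue differently. Along a minimizing sequence, the union and the intersection of $\X(+)$ with $F$ fail to minimize perimeter by a bounded amount. This error disappears under blow-down, and the strong maximum principle applies. It follows that a concentration which remains near the origin and is attached to the film has blow-down $C$. Every other concentration, with volumes $w$, costs at least $\mu_0(w)$. Theorem~\ref{t:strict} reinserts such a concentration at a smaller cost, so there are none.

For the rate \eqref{e:decay} we use graphs of $r^{-\beta}\phi_1$ as barriers. The same estimate, with the roles of cluster and hypersurface exchanged, proves Theorem~\ref{t:converse}.

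Theorem~\ref{t:strict} is a local expansion in the spirit of Aubin's test functions for the Yamabe problem \cite{Au}. We transplant a standard cluster to a distant part of $\partial G$ by Fermi coordinates. In the Voronoi description of Milman \& Neeman, the interfaces are the creases of a piecewise quadratic function. This function plays the role of an Airy stress function and turns the relevant surface integrals into volume integrals. The sign then follows from a bound on the thickness of each bubble.

\section{Notation and preliminaries}\label{s:prelim}

We refer to \cite{Ma} for sets of finite perimeter, and normalize them so that $\partial G=\overline{\partial^*G}$. Sets and partitions converge in $L^1_{\rm loc}$. A blow-down of $G$ is a limit of $G/r_j$ with $r_j\to\infty$. A partition is locally minimizing if every modification that preserves $V$ has nonnegative cost.

\subsection{Deviation from minimality}
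Following De Giorgi (see \cite[Chapter 5]{Gi}), let
\[
\Psi(G)=\sup\{P(G;B)-P(G';B): B\text{ a ball},\ G'\Delta G\Subset B\}.
\]
Then $\Psi(G/r)=r^{-n}\Psi(G)$. Sets with $\Psi\le\Lambda$ have locally uniformly bounded perimeter and form a compact family. If $G_k\to G$ and $\Psi(G_k)\to0$, then $G$ is a perimeter minimizer and the perimeter measures converge. These facts follow by cutting and pasting along spheres. If $\Psi(G)\le\Lambda$, comparison with cones gives $P(G;B_r(y))\le\frac rn\frac{d}{dr}P(G;B_r(y))+\Lambda$ for a.e.\ $r$. Hence
\begin{equation}\label{e:mono}
r\mapsto r^{-n}\big(P(G;B_r(y))-\Lambda\big)\quad\text{is nondecreasing.}
\end{equation}

Let $m(r)=|G\cap B_r(y)|$. Comparison with $G\setminus B_r(y)$ and the isoperimetric inequality give $c_nm^{n/(n+1)}\le 2m'+\Lambda$. Fix $M=M(n,\Lambda)\ge1$ with $c_nM^{n/(n+1)}\ge2\Lambda$. We say that $G$ is \emph{balanced} in a ball if $G$ and $G^c$ each occupy volume at least $M$ in it. Integrating the differential inequality for $G$ and for $G^c$, we see that if $G$ is balanced in $B_\rho(y)$, then
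\begin{equation}\label{e:balanced}
\min\{|G\cap B_r(y)|,\,|B_r(y)\setminus G|\}\ge c(n)\,r^{n+1}\qquad\text{for all }r\ge2\rho.
\end{equation}

\subsection{Area-minimizing hypersurfaces}
We use three classical results.
\begin{enumerate}
\item[(A)] If $G\subset G'$ are perimeter minimizers in $\R^{n+1}$ whose boundaries meet, then $G=G'$. This is the strong maximum principle \cite{Si2}, together with the connectedness of minimizing boundaries \cite{BG}.
\item[(B)] Suppose that $G$ minimizes perimeter outside a ball and has a blow-down $K$, where $\partial K$ is a regular cone or a hyperplane. Then $G/r\to K$ as $r\to\infty$, and the boundaries converge smoothly away from the origin \cite{AA,Si1}. If $\partial K$ is a hyperplane and $n\ge3$, then after a rigid motion $\partial G$ is, outside a compact set, the graph of a function $u$ with $|u|+|x||\nabla u|=O(|x|^{2-n})$ \cite[Proposition 3]{Sc}.
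\item[(C)] Let $C=\partial K$ be regular. An entire area-minimizing boundary disjoint from $C$ is a leaf of the Hardt--Simon foliation, and in particular is smooth. If $C$ is strictly stable and strictly minimizing, then each leaf is, near infinity, the graph over $C$ of $a\,r^{-\gamma^-}\phi_1+o(r^{-\gamma^-})$ with $a\neq0$. See \cite[Theorems 2.1 and 3.2]{HS}. Since there are leaves on both sides, dilation shows that every $a\ne0$ occurs.
\end{enumerate}
We also record that the Jacobi operator of $C$ satisfies
\begin{equation}\label{e:jacobi}
(\Delta_C+|A_C|^2)(r^{-\beta}\phi_1)=(\beta-\gamma^-)(\beta-\gamma^+)\,r^{-\beta-2}\phi_1.
\end{equation}

\subsection{Volume-fixing variations}\label{ss:fix}
Let $E_1,\dots,E_l$ be disjoint sets of positive measure in a ball $B$ that do not fill it. No nontrivial combination of their characteristic functions is constant in $B$. Hence there are $Y_j\in C_c^\infty(B;\R^{n+1})$ with $\int_{E_i}\Div Y_j=\delta_{ij}$. By the inverse function theorem, the maps $f_s=\mathrm{id}+\sum s_jY_j$ produce any small change of the volumes $|E_i\cap B|$, with $|s|$ comparable to that change. They change the perimeter of a partition by at most a constant times $|s|\,\Pc(\,\cdot\,;B)$. The same fields work, with uniform constants, for nearby sets and nearby Riemannian metrics.

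\begin{lemma}\label{l:bounded}
The bubbles of a locally minimizing partition $\Y$ are bounded.
\end{lemma}

\begin{proof}
Let $E$ be their union and $m(r)=|E\setminus B_r|$. For large $r<s$, give the part of $E$ in the annulus $U=B_s\setminus\overline B_r$ to $\Y(+)$ or to $\Y(-)$. The average of the two resulting perimeters in $U$ is $\Pc(\Y;U)-\frac12\sum_{i}P(\Y(i);U)$. For a.e.\ $r,s$, the area added on $\partial U$ is at most $|m'(r)|+|m'(s)|$. Restore the volumes in a fixed ball, and let $s\to\infty$ along a sequence with $m'(s)\to0$. Minimality gives $P(E;\overline B_r^c)\lesssim|m'(r)|+m(r)$. By the isoperimetric inequality, $m^{n/(n+1)}\lesssim-m'$ for a.e.\ large $r$. Thus $m$ vanishes eventually.
\end{proof}

\subsection{Standard clusters}
Write $X=(x,z)\in\R^n\times\R$. Let $N\le n+1$ and $r_1,\dots,r_N>0$. Choose $u_i\in\R^N$ with $u_i\cdot u_j=\frac14+\frac12\delta_{ij}$. The points $r_iu_i$ span an affine space of dimension $N-1\le n$. So there are $x_i\in\R^n\times\{0\}$ with the same mutual distances,
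\begin{equation}\label{e:centers}
|x_i-x_j|^2=\tfrac34(r_i^2+r_j^2)-\tfrac12r_ir_j\qquad(i\ne j).
\end{equation}
The standard cluster $\St$ is defined by
\begin{equation}\label{e:standard}
q_i(X)=\frac{|X-x_i|^2}{2r_i}-\frac{3r_i}8,\qquad q_\pm(X)=\mp\frac z2,\qquad \St(h)=\{q_h<q_{h'}\text{ for all }h'\ne h\}.
\end{equation}
It is a modification of $\{z>0\}$. The next statement is known in substance \cite{MN,NPT1}. We derive the form we need from the multi-bubble theorem in Appendix~\ref{a:standard}.

\begin{proposition}\label{p:standard}
For $h\neq h'$ we have $|\nabla(q_h-q_{h'})|=1$ on $\{q_h=q_{h'}\}$. For each $w\in(0,\infty)^N$ the radii can be chosen so that $V(\St)=w$, and then $[\St:\{z>0\}]=\mu_0(w)$.
\end{proposition}

\section{Compactness without a foliation}\label{s:compact}

The first lemma takes the place of trapping between leaves.

\begin{lemma}\label{l:nested}
Suppose that each $G_k\Delta F_k$ is bounded, that $\Psi(G_k)+\Psi(F_k)\to0$, and that $G_k\to G$ and $F_k\to K$. If $\partial G\ne\emptyset$, then $G\subset K$ or $K\subset G$. If $\partial G\cap\partial K\neq\emptyset$, then $G=K$.
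\end{lemma}

\begin{proof}
The measure
\[
\sigma_k=P(G_k;\cdot)+P(F_k;\cdot)-P(G_k\cup F_k;\cdot)-P(G_k\cap F_k;\cdot)
\]
is nonnegative. Take a ball $B\Supset G_k\Delta F_k$, and let $p$ be the infimum of $P(G';B)$ over sets with $G'\Delta F_k\Subset B$. All four sets above are competitors, and
\[
\big(P(G_k\cup F_k;B)-p\big)+\big(P(G_k\cap F_k;B)-p\big)+\sigma_k(B)\le\Psi(G_k)+\Psi(F_k).
\]
Since $B$ is arbitrarily large, $\Psi(G_k\cup F_k)$, $\Psi(G_k\cap F_k)$ and $\sigma_k(\R^{n+1})$ tend to zero. Thus $G$, $K$, $G\cup K$ and $G\cap K$ are minimizers, and
\[
P(G;\cdot)+P(K;\cdot)=P(G\cup K;\cdot)+P(G\cap K;\cdot).
\]
A point of $\partial G$ therefore lies in $\partial(G\cup K)$ or in $\partial(G\cap K)$. By (A), $G=G\cup K$ or $G=G\cap K$. The last assertion follows from (A) again.
\end{proof}

The second lemma gives a rate, uniformly in the outer radius.

\begin{lemma}\label{l:decay}
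Let $C=\partial K$ be regular and strictly stable, and let $\gamma^-<\beta<\gamma^+$. Suppose that $F$ minimizes perimeter outside a ball, has blow-down $K$, and satisfies $\Psi(F)\le\Lambda$. There are constants $L$ and $L'$, depending only on $F,\Lambda,\beta$, with the following property. Let $\rho,R\ge1$, and let $G$ satisfy:
\begin{enumerate}
\item[(i)] $\Psi(G)\le\Lambda$, $G=F$ outside $B_R$, and $G$ is balanced in $B_\rho$;
\item[(ii)] $G$ minimizes perimeter among sets that agree with it outside $B_R\setminus B_\rho$.
\end{enumerate}
Then
\begin{equation}\label{e:trap}
\dist(X,\partial F)\le L'\rho^{1+\beta}|X|^{-\beta}\qquad\text{for a.e. }X\in(G\Delta F)\setminus B_{L\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Passing to complements, it suffices to treat $G\setminus F$. Let $d$ be the signed distance to $\partial F$, positive outside $F$.

\smallskip
\noindent\emph{Step one (a conical neighborhood).} We claim that for each $\e\in(0,\frac12)$ there is $L$ such that $d(X)\le\e|X|$ a.e.\ in $(G\setminus F)\setminus B_{L\rho}$. Otherwise there are $G_k,\rho_k,R_k$ as in the statement and density points $X_k$ of $G_k$ with $s_k=|X_k|\ge k\rho_k$ and $d(X_k)>\e s_k$. By \eqref{e:balanced}, every limit of $G_k/s_k$ has the origin on its boundary. Lemma~\ref{l:nested} and (B) give $G_k/s_k\to K$ and $F/s_k\to K$.

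For $r<\e s_k$ and $k$ large, $G_k\cap B_r(X_k)$ lies in $G_k\setminus F$ and misses $B_{\rho_k}$. Hence $G_k\setminus B_r(X_k)$ is a competitor in (ii). As in the proof of \eqref{e:balanced}, now with no error term, we get $|G_k\cap B_{\e s_k}(X_k)|\ge c(n)(\e s_k)^{n+1}$. This contradicts the convergence.

\smallskip
\noindent\emph{Step two (barriers).} Extend $r^{-\beta}\phi_1$ to a smooth positive function $\psi$ on $\R^{n+1}\setminus\{0\}$, homogeneous of degree $-\beta$. By (B) and \eqref{e:jacobi}, there is $\delta>0$ such that the Jacobi operator $\mathcal L$ of $\partial F$ satisfies $\mathcal L\psi\le-\delta r^{-2}\psi$ for large $r$. For $\e$ small and $L$ large, $d$ and the nearest point projection $\pi$ onto $\partial F$ are smooth in
\[
U=\{|X|>L\rho,\ |d(X)|<2\e|X|\}.
\]
Put $\eta=d/(\psi\circ\pi)$ and $\xi=\nabla\eta/|\nabla\eta|$ in $U$. The level set $\{\eta=\tau\}$ is a normal graph of $\tau\psi$, and $|\tau|\psi\lesssim\e r$ on the relevant part of $\partial F$. Its mean curvature is therefore
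\[
\Div\xi=-\tau\mathcal L\psi+O(\tau^2\psi^2r^{-3})=-\tau\mathcal L\psi+O(\e|\tau|\psi r^{-2}).
\]
Fix $\e$ so small that $\Div\xi>0$ where $\eta>0$, and enlarge $L$ so that step one applies.

Let $\tau_0=\sup_{U\cap B_{2L\rho}}\eta\lesssim\rho^{1+\beta}$. For $\tau>\tau_0$ put $W=G\cap U\cap\{\eta>\tau\}$. Up to a null set, $W$ lies in $B_R\setminus B_{2L\rho}$ and in $\{d\le\e|X|\}$, so it is relatively compact in $U$. For a.e.\ $\tau$, the divergence theorem and (ii) give
\[
\int_W\Div\xi\le P(G;U\cap\{\eta>\tau\})-\Hn(G\cap U\cap\{\eta=\tau\})=-[G\setminus W:G]\le0.
\]
Hence $|W|=0$, which proves \eqref{e:trap}.
\end{proof}

From now until the end of Section~\ref{s:exist}, $F$ and $C=\partial K$ are as in Theorem~\ref{t:exist}. For a modification $\X$ of $F$,
\begin{equation}\label{e:split}
2[\X:F]=\sum_{i=1}^NP(\X(i))+[\X(+):F]+[\X(-):F^c].
\end{equation}
All terms on the right are nonnegative, and $\Psi(\X(+))\le[\X(+):F]$. So a bound on the cost controls the perimeters of the bubbles and the deviations of $\X(\pm)$. In particular, translates of partitions of bounded cost have convergent subsequences.

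\begin{lemma}\label{l:adjust}
Let $\X_k$ be modifications of $F$ of bounded cost. Suppose that $V(\X_k)\to v$ and $v_k\to v$ in $[0,\infty)^N$. Then $\X_k$ can be modified on a set of measure $o(1)$, at cost at most $o(1)$, so that $V(\X_k)=v_k$. In particular, $\mu_F$ is continuous.
\end{lemma}

\begin{proof}
If $v_i=0$, first merge $\X_k(i)$ into $\X_k(+)$, which does not increase the cost. Missing volume can be supplied by small distant balls. It remains to remove excess volume when $v_i>0$. For a tiling by cubes $Q$ of side $s$, the Sobolev inequality gives
\begin{equation}\label{e:cubes}
\sum_Q|E\cap Q|^{n/(n+1)}\le c(n)\big(P(E)+s^{-1}|E|\big).
\end{equation}
So for fixed $s$, some cube contains a volume of $\X_k(i)$ that is bounded below independently of $k$. For large $k$, a concentric cube contains exactly the excess. Giving that part of $\X_k(i)$ to $\X_k(+)$ costs at most $2(n+1)s^n$. Now let $s\to0$ slowly.
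\end{proof}

\begin{lemma}\label{l:conc}
Let $v\ne0$ and let $\X_k$ be a minimizing sequence for $\mu_F(v)$. After passing to a subsequence, there are at most countably many sequences $(y_k^j)_k$, with $|y_k^j-y_k^{j'}|\to\infty$ for $j\neq j'$, such that
\[
\X_k-y_k^j\to\Y^j,\qquad w^j:=V(\Y^j)\ne0,\qquad\sum_jw^j=v.
\]
Let $\Z^j$ be a modification of $\Y^j$ for each $j$ in a finite set $I$. Then
\begin{enumerate}
\item[(i)] $\sum_{j\in I}[\Z^j:\Y^j]\ge-\mu_F(v)$;
\item[(ii)] $\sum_{j\in I}[\Z^j:\Y^j]\ge0$ if $\sum_{j\in I}V(\Z^j)=\sum_{j\in I}w^j$.
\end{enumerate}
In particular, each concentration $\Y^j$ is locally minimizing and has bounded bubbles.
\end{lemma}

\begin{proof}
Order the cubes of the unit tiling by the total bubble volume of $\X_k$ they contain. The $l$-th cube contains $O(1/l)$. By \eqref{e:cubes}, all later cubes together contain $O(l^{-1/(n+1)})$, uniformly in $k$. Pass to a diagonal subsequence along which the distance between the $l$-th and $l'$-th cubes is either bounded or divergent, for all $l,l'$. Choose one sequence of centers from each class at bounded distance, take limits, and discard those without bubbles. The uniform tail bound gives $\sum_jw^j=v$.

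Choose $r$ so large that $\Z^j=\Y^j$ outside $B_{r/2}$ for $j\in I$. By Fubini's theorem and a further subsequence, we may assume that $\partial B_r$ carries no perimeter of the partitions involved and that the traces of $\X_k-y_k^j$ on it converge to those of $\Y^j$. Let $\X_k'$ be obtained from $\X_k$ by inserting $\Z^j+y_k^j$ in $B_r(y_k^j)$ for $j\in I$. Lower semicontinuity gives
\begin{equation}\label{e:glue}
\limsup_k\,[\X_k':F]\le\mu_F(v)+\sum_{j\in I}[\Z^j:\Y^j].
\end{equation}
The left side is nonnegative, which proves (i). In case (ii) we have $V(\X_k')\to v$, so the left side is at least $\mu_F(v)$ by Lemma~\ref{l:adjust}. The last assertion follows from (ii) and Lemma~\ref{l:bounded}.
\end{proof}

\section{Proof of Theorem~\ref{t:exist}}\label{s:exist}

Keep the notation of Lemma~\ref{l:conc}, and assume that each $(y_k^j)_k$ is bounded or tends to infinity. Call $\Y^j$ \emph{principal} if its centers are bounded and $\partial\Y^j(+)$ is unbounded. There is at most one principal concentration, and we may take its centers to be $0$.

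\begin{lemma}\label{l:dichotomy}
If $\Y^j$ is principal, then $\Y^j(+)/r\to K$ as $r\to\infty$. Otherwise, for every $\e>0$ there is a modification $\Z$ of $\Y^j$ with
\begin{equation}\label{e:excise}
V(\Z)=0\qquad\text{and}\qquad[\Z:\Y^j]\le-\mu_0(w^j)+\e.
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $j$, and put $G_k=\X_k(+)$ and $G=\Y(+)$. By \eqref{e:split}, these sets satisfy $\Psi\le\Lambda$ for some $\Lambda$. The set $G$ minimizes perimeter outside a ball.

If $\partial G$ is bounded, a single chamber of $\Y$ fills the complement of a ball. Placing that ball far from a hyperplane shows that $\Pc(\Y;\R^{n+1})\ge\mu_0(w)$. Filling the ball with the same chamber gives \eqref{e:excise}.

Suppose now that $\partial G$ is unbounded. By the density estimates for minimizers, $G$ and $G^c$ have infinite volume. Hence there is $\rho$ such that $G_k$ is balanced in $B_\rho(y_k)$ for all large $k$.

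\smallskip
\noindent\emph{Case 1: $y_k=0$.} Given $r_l\to\infty$, choose $k_l\to\infty$ with $|(G_{k_l}\Delta G)\cap B_{lr_l}|\le1$. Then $G/r_l$ and $G_{k_l}/r_l$ have the same limits. By \eqref{e:balanced}, any such limit has the origin on its boundary. It equals $K$ by Lemma~\ref{l:nested}, applied to $G_{k_l}/r_l$ and $F/r_l$.

\smallskip
\noindent\emph{Case 2: $s_k=|y_k|\to\infty$.} Along a subsequence, $G_k/s_k\to G_\infty$ and $y_k/s_k\to y$. We have $|y|=1$, and $y\in\partial G_\infty$ by \eqref{e:balanced}. By Lemma~\ref{l:nested}, either $G_\infty=K$ or $\partial G_\infty$ is disjoint from $C$. In view of (C), $y$ is a regular point of $\partial G_\infty$ in both cases. For fixed $r,\theta>0$ and large $k$, \eqref{e:mono} gives
\[
P(G_k;B_r(y_k))\le\Lambda+r^n(\theta s_k)^{-n}P(G_k;B_{\theta s_k}(y_k)).
\]
Letting $k\to\infty$ and then $\theta\to0$ yields $P(G;B_r)\le\Lambda+\omega_nr^n$. Together with \eqref{e:balanced}, this shows that the blow-downs of $G$ are half-spaces.

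Thus $\partial G$ is near infinity the graph of a function $u$ as in (B). Multiply $u$ by a cutoff which vanishes for $2R\le|x|\le3R$, equals $1$ outside $R\le|x|\le4R$, and has gradient $O(1/R)$. This costs $O(R^{2-n})$. The part of the new partition over $\{|x|<3R\}$, continued by the hyperplane, is a competitor for $\mu_0(w)$. Replacing it by the flat disk therefore saves at least $\mu_0(w)$. For large $R$ we obtain \eqref{e:excise}.
\end{proof}

\begin{lemma}\label{l:capture}
If there is a principal concentration, then every other concentration has at least $n+2$ nonempty bubbles.
\end{lemma}

\begin{proof}
Let $\Y^1$ be principal, and suppose that $w^j$ has at most $n+1$ nonzero entries for some $j\ne1$. Apply Theorem~\ref{t:strict} to $\Y^1(+)$, outside a ball containing the bubbles of $\Y^1$. This adds the volumes $w^j$ to $\Y^1$ at cost less than $\mu_0(w^j)$. Combined with \eqref{e:excise} for small $\e$, it contradicts Lemma~\ref{l:conc}(ii).
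\end{proof}

Call $v\in[0,\infty)^N\setminus\{0\}$ \emph{tight} if every limit $\X$ of a minimizing sequence for $\mu_F(v)$, taken without translations, has $V(\X)=v$ and $\partial\X(+)$ unbounded. Such a limit is the only concentration and is principal. By Lemmas~\ref{l:conc} and~\ref{l:dichotomy}, it is locally minimizing with unique blow-down $C$.

\begin{proof}[Proof of Theorem~\ref{t:exist}]
\emph{Step one: if $N\le n+1$, every $v\neq0$ is tight.} By Lemma~\ref{l:capture}, it suffices to find a principal concentration. If there were none, \eqref{e:excise} and Lemma~\ref{l:conc}(i) would give $\mu_F(v)\ge\sum_j\mu_0(w^j)$. This sum is at least $\mu_0(v)$: place finitely many competitors far apart on one hyperplane, and supply the small remaining volumes by balls. But $\mu_F(v)<\mu_0(v)$ by Theorem~\ref{t:strict} applied to $F$.

\smallskip
\noindent\emph{Step two: more bubbles.} We claim that if $v\in[0,\infty)^N$ is tight and has at most $n+1$ zero entries, then all nearby vectors in $[0,\infty)^N$ are tight. Appending a zero entry preserves tightness. So the claim and induction on $N$ give a nonempty open set of tight vectors in $(0,\infty)^N$ for every $N$.

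Suppose that $v^l\to v$ are not tight, and let $\X^l$ be limits of minimizing sequences that witness this. We may assume $\X^l\to\X$. By a diagonal argument and Lemma~\ref{l:adjust}, $\X$ is a limit of a minimizing sequence for $\mu_F(v)$. Hence $V(\X)=v$ and $|\X(\pm)|=\infty$. For large $l$, it follows that $\X^l$ has nonzero bubble volume and that $\X^l(+)$ is balanced in a fixed ball. So $\X^l$ is the principal concentration of its sequence. The total volume of the other concentrations tends to zero as $l\to\infty$.

Let $\Y$ be one of the others, and let $E$ be the union of its bubbles $\Y(i)$ with $v_i>0$. Merge $E$ into the remaining chamber with which it shares the most boundary. This saves at least $P(E)/(N+2)\gtrsim|E|^{n/(n+1)}$. The volume-fixing fields of $\X$ add the lost volumes to $\X^l$ at cost $O(|E|)$, uniformly in $l$. By Lemma~\ref{l:conc}(ii), $|E|=0$ for large $l$. Then $\Y$ has at most $n+1$ nonempty bubbles, contrary to Lemma~\ref{l:capture}. Thus $\X^l$ is the only concentration, which contradicts its choice.

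\smallskip
\noindent\emph{Step three: the rate.} Let $C$ be strictly stable, let $v\in(0,\infty)^N$ be tight, and let $\X$ be a limit of a minimizing sequence $\X_k$. Fix $\Lambda>2\mu_F(v)$. Choose $\rho\ge1$ so that the bubbles of $\X$ are compactly contained in $B_\rho$ and $\X(+)$ is balanced there.

We change $\X_k$ in three ways. First, insert $\X$ in a ball $B_r$ with $r>\rho$, as in \eqref{e:glue}. Second, merge all bubble volume outside $B_r$ into the chamber $+$. Third, take $R_k\to\infty$ so that the result agrees with $F$ outside $B_{R_k}$, and replace the chamber $+$ by a set $G_k$ of least perimeter among those that agree with it outside $B_{R_k}\setminus B_\rho$. The chamber $-$ changes accordingly.

The first operation costs at most $o(1)$, and the other two do not increase the cost. The volumes are now exactly $v$, so we again have a minimizing sequence. Since $v$ is tight, any limit is a locally minimizing cluster with volumes $v$ and blow-down $C$. For large $k$, Lemma~\ref{l:decay} applies to $G_k$ for each $\beta\in(\gamma^-,\gamma^+)$. The bound \eqref{e:trap} passes to the limit and gives \eqref{e:decay}.
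\end{proof}

\section{Proof of Theorem~\ref{t:converse} and Corollary~\ref{c:continuum}}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
Now put $F=\X(+)$, and let $K$ be its blow-down, with $C=\partial K$. By Lemma~\ref{l:bounded}, the bubbles are compactly contained in a ball $B$, and $F$ minimizes perimeter outside $B$. If $G\Delta F$ is bounded, then the cluster equal to $\X$ in $B$ and to $G$ outside $B$ is a competitor for $\X$. This shows that
\[
\Psi(F)\le\Lambda:=\Pc(\X;\overline B)+\Hn(\partial B).
\]

Let $G_R$ have least perimeter among the sets equal to $F$ outside $B_R$. Since $[G_R:F]\le0$, we have $\Psi(G_R)\le\Lambda$. Let $\rho_R$ be the least $\rho\ge1$ for which $G_R$ is balanced in $B_\rho$. Lemma~\ref{l:decay} gives \eqref{e:trap} for $G_R$ with $\rho=\rho_R$, for each $\beta\in(\gamma^-,\gamma^+)$.

Suppose that $\rho_R\to\infty$ along a sequence, and let $G_\infty$ be a limit of $G_R/\rho_R$. By the choice of $\rho_R$, the boundary of $G_\infty$ misses $B_1$, so $G_\infty\ne K$. By \eqref{e:trap},
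\[
\dist(X,C)\le L'|X|^{-\beta}\qquad\text{for a.e. }X\in(G_\infty\Delta K)\setminus B_L.
\]
In particular $\partial G_\infty\ne\emptyset$. By Lemma~\ref{l:nested} it is disjoint from $C$, so it is a Hardt--Simon leaf. It decays faster than $r^{-\gamma^-}$, which contradicts (C).

Thus $\rho_R$ is bounded. A subsequential limit $G$ of $G_R$ as $R\to\infty$ is an entire minimizer satisfying \eqref{e:trap}. By (B), $\Sigma=\partial G$ and $\partial F$ are near infinity graphs over $C$ with small gradient. The bound on the distance from $\Sigma$ to $\partial F$ is therefore equivalent to \eqref{e:decay}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:continuum}]
Apply Theorem~\ref{t:exist} to the leaf with coefficient $a$, or to $C$ if $a=0$, and use \eqref{e:decay} with $\beta>\gamma^-$. Suppose that an isometry $X\mapsto OX+b$ carries one such cluster to another. Then $OC=C$. Since both ends approach $C$, the vector $b$ is everywhere tangent to $C$, and so $b=0$ because the singularity is isolated. Finally, $O$ preserves $\phi_1$ and preserves the normal of $C$ up to sign. Hence it preserves $|a|$.
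\end{proof}

\section{Proof of Theorem~\ref{t:strict}}

Discard the zero entries of $w$, and let $\St$ be a standard cluster with volumes $w$. Let $E$ be the union of its bubbles, $S$ the union of its interfaces, and $B$ a ball with $E\Subset B$. Define
\[
\kappa=\sum_ir_i^{-1}\mathbf 1_{\St(i)},\qquad\alpha=\Hn\llcorner S-\Hn\llcorner\{z=0\},
\]
and let $\nu$ be a unit normal to $S\cup\{z=0\}$. The signed measure $\alpha$ is supported in $\overline E$ and is invariant under $z\mapsto-z$. By Proposition~\ref{p:standard}, $\int d\alpha=\mu_0(w)$.

\subsection{The stress function}
Put $q=\min_hq_h$ and $\varphi=-\frac{|z|}2-q$. This function is Lipschitz and vanishes outside $E$. Within each chamber $D^2q=\kappa I$. Across each interface $\nabla q$ jumps by a unit normal, by Proposition~\ref{p:standard}. Thus $D^2q=\kappa I-\nu\otimes\nu\,\Hn\llcorner S$ in distributions, and
\begin{equation}\label{e:airy}
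\nu\otimes\nu\;\alpha=D^2\varphi+\kappa I,\qquad\alpha=\Delta\varphi+(n+1)\kappa.
\end{equation}
Since the hyperplane is stationary, \eqref{e:airy} gives the first variation of $\Pc(\St)$ along a compactly supported field $Y$:
\begin{equation}\label{e:first}
\int(\Div Y-\nu\cdot DY\nu)\,d\alpha=n\int\kappa\Div Y.
\end{equation}
Integration by parts in $z$ gives
\begin{equation}\label{e:mass}
\int\varphi=-\int z\,\partial_z\varphi=\int_E\Big(\frac{|z|}2+\kappa z^2\Big).
\end{equation}
Finally, $q_i<-|z|/2$ in $\St(i)$. This implies $(\kappa z)^2+\kappa|z|<\frac34$, so
\begin{equation}\label{e:thin}
\kappa|z|<\tfrac12\qquad\text{in }E.
\end{equation}

\subsection{Expansion of area and volume}
Let $G/t$ converge to a nonplanar minimizing cone along a sequence $t\to\infty$. The cone has a regular point $p\ne0$ with nonzero second fundamental form, and the convergence is smooth near $p$. Choose points $p_t\in\partial G$ with $p_t/t\to p$. In coordinates centered at $p_t$, the set $G$ is locally $\{z>u(x)\}$, where
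\[
u(x)=t\,\tilde u_t(x/t),\qquad u(0)=0,\qquad\nabla u(0)=0,
\]
and the functions $\tilde u_t$ are bounded in $C^4$ near $0$. The matrix $H=D^2u(0)$ is trace free, and $t|H|$ converges to a positive number. We extend $H$ by zero in the $z$-direction.

Let $\nu_G$ be the upward normal to the graph. For large $t$, the Fermi map $\Phi(x,z)=(x,u(x))+z\nu_G(x)$ embeds $B$ outside the given ball $B_R$, and $\Phi^{-1}(G)=B\cap\{z>0\}$. Let $\Z_0$ equal $\Phi(\St)$ in $\Phi(B)$ and $G$ elsewhere. The pulled-back metric is
\[
g=dz^2+g_0-2zA+z^2Ag_0^{-1}A.
\]
Here $g_0=I+Hx\otimes Hx+O(t^{-3})$ and $A=A(x)=H+O(t^{-2})$ are the fundamental forms of the graph. Minimality means that $\tr(g_0^{-1}A)=0$. Hence, uniformly in $B$,
\begin{align*}
\sqrt{\det g}&=1+J+O(t^{-3}),\qquad J:=\tfrac12|Hx|^2-\tfrac12|H|^2z^2,\\
\sqrt{g^{-1}(\nu,\nu)}&=1+zA(\nu,\nu)+\tfrac32z^2|H\nu|^2-\tfrac12(Hx\cdot\nu)^2-\tfrac12z^2(\nu\cdot H\nu)^2+O(t^{-3}).
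\end{align*}
The product of these two expressions is the area element of a hypersurface with Euclidean normal $\nu$. The term $zA(\nu,\nu)$ is odd in $z$, so its integral against $\alpha$ vanishes. Since $z^2\alpha\ge0$, we may drop the last quadratic term and obtain
\begin{align}
[\Z_0:G]&\le\mu_0(w)+\int\Big(J+\tfrac32z^2|H\nu|^2-\tfrac12(Hx\cdot\nu)^2\Big)d\alpha+O(t^{-3}),\label{e:area}\\
|\Z_0(i)|&=w_i+\int_{\St(i)}J+O(t^{-3}).\notag
\end{align}

To restore the volumes, replace $\St$ by $f_s(\St)$, with $f_s$ as in Section~\ref{ss:fix}. Since $g=I+O(t^{-1})$ in $C^1(B)$, the required parameters are $s_i=-\int_{\St(i)}J+O(t^{-3})$. Call the resulting partition $\Z$. Then $V(\Z)=w$, and \eqref{e:first} gives
\begin{equation}\label{e:restore}
[\Z:\Z_0]=-n\int\kappa J+O(t^{-3}).
\end{equation}

\subsection{The sign}
The function $J$ is harmonic in $\R^{n+1}$. The tensor $z^2H^2$ is divergence free, and $\Div\Div(Hx\otimes Hx)=|H|^2$ because $\tr H=0$. Testing \eqref{e:airy} with these three objects gives
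\begin{align*}
\int J\,d\alpha&=(n+1)\int\kappa J,\\
\int z^2|H\nu|^2\,d\alpha&=|H|^2\int\kappa z^2,\\
\int(Hx\cdot\nu)^2\,d\alpha&=|H|^2\int\varphi+\int\kappa|Hx|^2.
\end{align*}
When we add \eqref{e:area} and \eqref{e:restore}, the terms containing $|Hx|^2$ cancel. Using \eqref{e:mass}, we arrive at
\begin{align*}
[\Z:G]-\mu_0(w)&\le\frac{|H|^2}2\Big(2\int\kappa z^2-\int\varphi\Big)+O(t^{-3})\\
&=-\frac{|H|^2}2\int_E|z|\Big(\frac12-\kappa|z|\Big)+O(t^{-3}).
\end{align*}
The last integral does not depend on $t$ and is positive by \eqref{e:thin}. Since $|H|^2\gtrsim t^{-2}$, the right side is negative for large $t$. \qed

\appendix
\section{Standard clusters on a hyperplane}\label{a:standard}

A standard partition of the round sphere $\mathbb S^{n+1}$ into $Q\le n+3$ chambers is a M\"obius image of the Voronoi partition generated by a regular simplex with $Q$ vertices centered at the origin. The multi-bubble theorem states that it has least perimeter among all partitions with the same volumes. This is \cite[Theorem 1.1]{LWXZ}; for $Q\le\min\{5,n+2\}$ it was proved in \cite{MN}.

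\begin{proof}[Proof of Proposition~\ref{p:standard}]
\emph{Step one (the simplex).} On functions $q=\frac k2|X|^2-c\cdot X+b$, consider the Lorentzian form $\langle q,q\rangle=|c|^2-2kb$. It satisfies $|\nabla q|^2=\langle q,q\rangle+2kq$. From \eqref{e:centers} and \eqref{e:standard},
\[
\langle q_i,q_j\rangle=\tfrac14+\tfrac12\delta_{ij},\qquad\langle q_i,q_\pm\rangle=0,\qquad\langle q_\pm,q_\pm\rangle=\tfrac14=-\langle q_+,q_-\rangle.
\]
So every difference $q_h-q_{h'}$ has unit length, which proves the first assertion. After subtracting their mean, the $q_h$ form a regular simplex in a spacelike subspace. Any two such simplices are related by a time-orientation preserving Lorentz transformation. These transformations act as M\"obius maps, up to a positive factor common to all the functions. Hence $\St$ is the stereographic image of a standard partition of $\mathbb S^{n+1}$ with $Q=N+2$.

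\smallskip
\noindent\emph{Step two (volumes).} For $j\ne i$ we have
\[
(q_j-q_i)(x_i)=\frac{r_i}8\Big(1+\frac{3r_i}{r_j}\Big),\qquad|\nabla q_j(x_i)|\le1+\frac{r_i}{r_j}.
\]
Together with the convexity of $q_j$ and \eqref{e:standard}, this gives $B_{r_i/10}(x_i)\subset\St(i)\subset B_{r_i}(x_i)$. The volumes depend continuously on the radii. By the Poincar\'e--Miranda theorem on a large cube $[\delta,\delta^{-1}]^N$, they take the value $w$.

\smallskip
\noindent\emph{Step three (minimality).} Let $\Y$ be a modification of $\St$ with $V(\Y)=w$. We must show that $[\Y:\St]\ge0$. Let $\zeta\in C_c^\infty(\R^n\setminus\{0\})$ have integral $1$. For large $R$, replacing a distant piece of the flat interface by the graph of $\theta R^{-n}\zeta(x/R)$ moves any given volume $\theta$ between $\Y(+)$ and $\Y(-)$ at cost $O(R^{-n-2})$. We may therefore assume that $\Y=\St$ outside a compact subset of a large ball $B$, and that corresponding chambers have equal volumes in $B$.

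The metric $g_\e=(1+\e|X|^2)^{-2}|dX|^2$ is that of a round sphere, in which $\St$ is standard by step one. The $g_\e$-volumes of the chambers of $\Y$ and $\St$ differ by $O(\e)$. By Section~\ref{ss:fix}, they can be made equal by a change of $\Y$ in $B$ of cost $O(\e)$. The multi-bubble theorem now gives $[\Y:\St]\ge-O(\e)$. Let $\e\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABV} S. Alama, L. Bronsard and S. Vriend, \emph{The standard lens cluster in $\R^2$ uniquely minimizes relative perimeter}, Trans. Amer. Math. Soc. Ser. B \textbf{12} (2025), 516--535.

\bibitem{AA} W. K. Allard and F. J. Almgren, Jr., \emph{On the radial behavior of minimal surfaces and the uniqueness of their tangent cones}, Ann. of Math. (2) \textbf{113} (1981), 215--265.

\bibitem{Au} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. (9) \textbf{55} (1976), 269--296.

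\bibitem{BG} E. Bombieri and E. Giusti, \emph{Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. \textbf{15} (1972), 24--46.

\bibitem{BNNS} L. Bronsard, R. Neumayer, M. Novack and A. Skorobogatova, \emph{On the non-uniqueness of locally minimizing clusters via singular cones}, arXiv:2507.13995.

\bibitem{BN} L. Bronsard and M. Novack, \emph{An infinite double bubble theorem}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire (2025).

\bibitem{Gi} E. Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem{HS} R. Hardt and L. Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. \textbf{362} (1985), 102--129.

\bibitem{LWXZ} C. Lu, G. Wang, C. Xia and X. Zhang, \emph{Spherical and Euclidean multi-bubble problems: critical case}, arXiv:2612.11573.

\bibitem{Ma} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

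\bibitem{MN} E. Milman and J. Neeman, \emph{The structure of isoperimetric bubbles on $\R^n$ and $\mathbb S^n$}, Acta Math. \textbf{234} (2025), 71--188.

\bibitem{NNS} R. Neumayer, M. Novack and A. Skorobogatova, \emph{Minimizing clusters with prescribed asymptotic geometry}, arXiv:2606.07468.

\bibitem{NPT1} M. Novaga, E. Paolini and V. M. Tortorelli, \emph{Locally isoperimetric partitions}, Trans. Amer. Math. Soc. \textbf{378} (2025), 2517--2548.

\bibitem{NPT2} M. Novaga, E. Paolini and V. M. Tortorelli, \emph{Existence of a non-standard isoperimetric triple partition}, preprint, 2025.

\bibitem{Sc} R. Schoen, \emph{Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. \textbf{18} (1983), 791--809.

\bibitem{Si1} L. Simon, \emph{Isolated singularities of extrema of geometric variational problems}, Lecture Notes in Math. \textbf{1161}, Springer, 1985, 206--277.

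\bibitem{Si2} L. Simon, \emph{A strict maximum principle for area minimizing hypersurfaces}, J. Differential Geom. \textbf{26} (1987), 327--335.

\bibitem{SS} L. Simon and B. Solomon, \emph{Minimal hypersurfaces asymptotic to quadratic cones in $\R^{n+1}$}, Invent. Math. \textbf{86} (1986), 535--551.

\bibitem{Wa} Z. Wang, \emph{Noncritical multi-bubbles and hyperbolic double bubbles}, arXiv:2611.00252.

\end{thebibliography}
\end{document}
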